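\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\title[The optimal diameter with given area]{The optimal diameter of stable minimal surfaces with given area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal diameter bound, as a function of the area, for two-sided stable minimal surfaces in three-manifolds of scalar curvature at least one. The Schoen--Yau constant $\frac{2\sqrt6\pi}{3}$ is its limit at area zero. For Morse index $k$, we show that the optimal bound is $k+1$ times this constant. For one-sided stable minimal surfaces, we show that no bound exists.
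\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a complete two-sided stable minimal surface in a Riemannian manifold $(M^3,g)$ with scalar curvature $R\geq1$. Here and below, minimal surfaces are connected and diameters are intrinsic. The radius estimates of Gromov--Lawson \cite{GL83} and Schoen--Yau \cite{SY} show that $\Sigma$ is compact, and the latter gives
\[
\Diam(\Sigma)\leq D_*:=\frac{2\sqrt6\pi}{3}.
\]
Hu, Xu and Zhang \cite[Theorem 1.1]{HXZ} proved that this inequality is strict and that $D_*$ cannot be lowered.

It is also well known that $\Area(\Sigma)\leq8\pi$, with equality only if $\Sigma$ is the round sphere $\mathbb S^2(\sqrt2)$ (see \cite{BBN}). This sphere has diameter $\sqrt2\pi<D_*$, and by the almost rigidity theorem of K. Xu \cite{Xu} the diameter is close to $\sqrt2\pi$ whenever the area is close to $8\pi$. So the two sharp bounds compete with each other.

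We determine the exact relation between them. For $0<A<8\pi$, put $x_0=\sqrt{A/(8\pi)}$ and
\begin{equation}\label{eq D}
\mathcal D(A):=2\sqrt6\,\min_{\alpha}\int_{x_0}^{\alpha}\sqrt{\frac{x}{(\alpha-x)(\alpha^2+\alpha x+x^2-3)}}\,dx,
\end{equation}
where $\alpha$ ranges over the positive numbers with $\alpha^2+\alpha x_0+x_0^2>3$. Put $\mathcal D(8\pi):=\sqrt2\pi$. We will see that $\mathcal D$ is a decreasing homeomorphism from $(0,8\pi]$ onto $[\sqrt2\pi,D_*)$.

\begin{theorem}\label{thm main}
Every complete two-sided stable minimal surface $\Sigma$ in a Riemannian manifold $(M^3,g)$ with $R\geq1$ satisfies
\begin{equation}\label{eq main}
\Diam(\Sigma)\leq\mathcal D\big(\Area(\Sigma)\big),
\end{equation}
with equality if and only if $\Sigma$ is isometric to $\mathbb S^2(\sqrt2)$.

The bound is optimal for every area: if $0<A<8\pi$ and $\sqrt2\pi<D<\mathcal D(A)$, then some metric on $S^2\times S^1$ with $R\geq1$ contains a stable minimal sphere of area exactly $A$ and diameter exactly $D$.
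\end{theorem}

Thus all pairs (area, diameter) with diameter greater than $\sqrt2\pi$ are known. We do not classify the pairs with smaller diameter. The theorem also shows that the area tends to zero along every sequence whose diameter tends to $D_*$, and it gives the best rate.

\begin{cor}\label{cor cubic}
Let $I=\int_0^{\pi/2}\sin^{2/3}s\,ds$ and $c_0=\frac{9\sqrt6}{64I^3}\approx0.245$. For $\Sigma$ as in Theorem \ref{thm main},
\[
\Diam(\Sigma)<\frac{2\sqrt6\pi}{3}-c_0\Big(\frac{\Area(\Sigma)}{8\pi}\Big)^3 .
\]
The exponent cannot be decreased, and $c_0$ cannot be increased.
\end{cor}

Next we relax stability. For index one, the bound $2D_*$ appears in Liokumovich--Maximo \cite[Section 2.1]{LM}, following Liokumovich--Zhou \cite{LZ}. Their argument with disjoint domains adapts to any index, so the main point of the next result is its optimality.

\begin{theorem}\label{thm index}
Every complete two-sided minimal surface $\Sigma$ of Morse index at most $k$ in a Riemannian manifold $(M^3,g)$ with $R\geq1$ satisfies
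\[
\Diam(\Sigma)<(k+1)\frac{2\sqrt6\pi}{3}.
\]
For every $k\geq0$, this bound is approached by embedded minimal spheres of index $k$ in closed $3$-manifolds with $R\geq1$.
\end{theorem}

Two-sidedness is implicit in \cite{HXZ}, where the stability inequality is applied to functions on $\Sigma$. This hypothesis cannot be removed.

\begin{theorem}\label{thm one-sided}
Closed $3$-manifolds with $R\geq1$ can contain closed embedded one-sided stable minimal surfaces of arbitrarily large diameter. Some complete $3$-manifold with $R\geq1$ contains a complete noncompact embedded one-sided stable minimal surface.
\end{theorem}

The proof of \eqref{eq main} tests stability with functions of the distance to a curve. This method was used in \cite{GL83,Cas,Rei}, and the closest work is \cite{Xu}, which contains the integral inequality that we need. The new ingredients are the choice of the curve and of the test functions, and the family of extremal surfaces obtained by linearizing the ODE for these functions. In higher dimensions, diameter bounds go back to Shen--Ye \cite{ShY}. See Hong--Wang \cite{HW} for the sharp constants under spectral Ricci bounds, and Ruviaro \cite{Ruv} for rigidity.

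In Section \ref{sec eigen} we solve the area--diameter problem for surfaces with $\lambda_1(-\Delta+\beta K)\geq\lambda>0$. We treat every $\beta>0$, whereas a bound independent of the area requires $\beta>\frac14$. Section \ref{sec stable} deduces Theorem \ref{thm main} and Corollary \ref{cor cubic}. Sections \ref{sec index} and \ref{sec one-sided} prove Theorems \ref{thm index} and \ref{thm one-sided}.

\section{The first eigenvalue, the area and the diameter}\label{sec eigen}

Let $\Sigma$ be a closed connected surface with Gauss curvature $K$. Fix $\beta>0$ and put $\kappa=\frac1{4\beta}$. After scaling the metric, the condition $\lambda_1(-\Delta+\beta K)\geq\lambda>0$ becomes $\lambda_1(-\Delta+\beta K)\geq\beta$, that is,
\begin{equation}\label{eq Q}
Q(f):=\int_\Sigma4\kappa|\nabla f|^2+(K-1)f^2\geq0,\qquad\forall f\in H^1(\Sigma).
\end{equation}

For $a\geq1$, let $h=h_a$ be the maximal positive solution of
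\begin{equation}\label{eq ODE}
\mathcal E[h]:=h''-\kappa\frac{(h')^2}{h}+h=1,\qquad h(0)=a,\quad h'(0)=0.
\end{equation}
It is even and satisfies
\[
(h')^2=G_a(h):=2h^{2\kappa}\int_h^as^{-2\kappa}(s-1)\,ds.
\]

\begin{definition}
A pair $(a,b)$ with $0<b<1<a$ is \emph{admissible} if $G_a(b)>0$. In this case $G_a>0$ on $[b,a)$, and $h_a$ first reaches $b$ at the time
\[
T(a,b):=\int_b^a\frac{dh}{\sqrt{G_a(h)}}.
\]
For $0<b<1$ put $\Phi(b):=2\inf_aT(a,b)$, the infimum being taken over admissible pairs, with $\inf\emptyset=\infty$. Put $\Phi(1):=\pi$.
\end{definition}

We also write
\[
b_\kappa:=\begin{cases}0,&\kappa\leq1,\\ \frac{2\kappa-2}{2\kappa-1},&\kappa>1,\end{cases}
\qquad
\Phi_\kappa:=\begin{cases}\pi/\sqrt{1-\kappa},&\kappa<1,\\ \infty,&\kappa\geq1.\end{cases}
\]
For fixed $b\in(0,1)$, the admissible values of $a$ form an open half-line if $b>b_\kappa$, and there are none otherwise. Note that if $h_a(t)<b<1$ for some $t>0$, then $(a,b)$ is admissible and $T(a,b)<t$.

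For $a>1$, let $(0,P(a))$ be the maximal interval on which $h_a'<0$.

\begin{lemma}\label{lem zero}
For $a>1$, the function $z=\partial_ah_a$ has exactly one zero $\ell(a)$ in $(0,P(a))$, and changes sign there. The functions $\ell(a)$ and $B(a):=h_a(\ell(a))$ extend continuously to $[1,\infty)$, with $\ell(1)=\frac\pi2$ and $B(1)=1$.
\end{lemma}

\begin{proof}
Put $\xi=h'/h$. The linearization of $\mathcal E$ at $h$ is
\[
\mathcal Lv=v''-2\kappa\xi v'+(1+\kappa\xi^2)v.
\]
We have $\mathcal Lz=\mathcal Lh'=0$, $\mathcal Lh=1$, $z(0)=1$ and $z'(0)=0$. By Sturm separation with $h'$, the function $z$ has at most one zero in $(0,P)$.

If $G_a$ vanishes somewhere in $(0,1)$, that zero is simple. Then $P<\infty$, $h(P)>0$ and $h'(P)=0$, and Sturm separation gives a zero of $z$.

Otherwise $\kappa<\frac12$ and $ch\leq G_a(h)\leq C$ for small $h$. Then $P<\infty$ and $h(t)\leq C(P-t)$. The Wronskian identity for $z$ and $h$ reads
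\[
(z/h)'=-h^{2\kappa-2}\int_0^th^{-2\kappa}z .
\]
If $z>0$ on $(0,P)$, this forces $z/h\to-\infty$ as $t\to P$, which is absurd.

Zeros of $z$ are simple, and $z=\cos t$ when $a=1$. The continuity statements follow.
\end{proof}

\begin{lemma}\label{lem large a}
For admissible pairs we have $\liminf_{a\to\infty}2T(a,b)\geq\Phi_\kappa$, uniformly in $b$. Moreover $\Phi(b)<\Phi_\kappa$ for all $b\in(b_\kappa,1)$.
\end{lemma}

\begin{proof}
If $\kappa\geq1$, then $G_a(h)\leq2h^2\ln(a/h)$. So $T(a,b)\geq\sqrt{2\ln a}$, and the second claim is trivial.

Let $\kappa<1$. Put $\omega=\sqrt{1-\kappa}$, $m=\frac\kappa{1-\kappa}$ and $y(\theta)=\big(h_a(\theta/\omega)/a\big)^{1-\kappa}$. Then \eqref{eq ODE} becomes $y''+y=a^{-1}y^{-m}$, hence
\begin{equation}\label{eq y}
y(\theta)=\cos\theta+a^{-1}\int_0^\theta\sin(\theta-s)\,y(s)^{-m}\,ds.
\end{equation}
So $y$ exists on $[0,\frac\pi2)$, and $y\geq\cos\theta$ there. This gives $\omega T(a,b)\geq\arccos(a^{\kappa-1})$, and the first claim follows.

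For $\theta=\frac\pi2-\delta$ and $0\leq s\leq\theta$ we have $\sin(\theta-s)\leq\cos s$. Thus \eqref{eq y} yields
\begin{equation}\label{eq h upper}
h_a\Big(\frac{\pi/2-\delta}{\omega}\Big)<a\Big(\delta+\frac{I_\delta}{a}\Big)^{1+m},\qquad I_\delta:=\int_\delta^{\pi/2}\sin^{1-m}s\,ds.
\end{equation}
Take $a=I_\delta/\delta$. The right side is then $2^{1+m}\int_\delta^{\pi/2}(\delta/\sin s)^m\sin s\,ds$, which tends to $0$ with $\delta$ by dominated convergence. For small $\delta$ we get $T(a,b)<\frac{\pi}{2\omega}$.
\end{proof}

The next lemma is K. Xu's inequality \cite[Section 2.1]{Xu}. We give the proof because our test functions are only $C^{1,1}$.

\begin{lemma}\label{lem test}
Let $\Sigma$ be a sphere, divided by a smooth simple closed curve $\Gamma$ into discs $\Omega_\pm$. Put $\rho=d(\cdot,\Gamma)$ and $r_\pm=\max_{\overline{\Omega}_\pm}\rho$. If $h\in C^{1,1}([0,\max\rho])$ is positive and nonincreasing, and $h'(0)=0$, then
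\[
Q\big(\sqrt{h(\rho)}\big)\leq2\pi\big(h(r_+)+h(r_-)\big)-\int_\Sigma\mathcal E[h](\rho).
\]
\end{lemma}

\begin{proof}
Fix one of the discs and omit the sign. Let $\Omega_t=\Omega\cap\{\rho>t\}$, let $l(t)$ be the length of $\Omega\cap\{\rho=t\}$, and let $k(t)=\int_{\Omega_t}K$. We use the theorem of Hartman \cite{Har} and Shiohama--Tanaka \cite{ST}, see also \cite[Lemma 2.1]{Xu}: for almost every $t\in(0,r)$ the set $\Omega_t$ is bounded by finitely many disjoint piecewise smooth simple closed curves, and
\[
l'\leq k-2\pi\chi(\Omega_t)
\]
in the sense of distributions on $(0,r)$. Since $\Sigma\setminus\Omega_t$ is connected, $\Omega_t$ is a nonempty union of discs. Hence $l'\leq k-2\pi$.

Test this with $-h'\geq0$, which vanishes at $0$. A decreasing cutoff at $t=r$ contributes a term of the favorable sign, so
\[
\int_0^rh''l\leq-\int_0^rh'(k-2\pi).
\]
By Fubini's theorem $\int_\Omega Kh(\rho)=h(0)\int_\Omega K+\int_0^rh'k$. Therefore
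\[
\int_\Omega Kh(\rho)+h''(\rho)\leq2\pi h(r)+h(0)\Big(\int_\Omega K-2\pi\Big).
\]
Add these inequalities for the two discs, and use $\int_\Sigma K=4\pi$.
\end{proof}

We call $L\in C^\infty([0,D])$ a \emph{profile} if $L>0$ on $(0,D)$, $L(0)=L(D)=0$ and $L'(0)=-L'(D)\in(0,1]$. Put
\[
Q_L(\varphi):=\int_0^D4\kappa L(\varphi')^2-(L''+L)\varphi^2,\qquad\varphi\in C^\infty([0,D]).
\]
This expression is linear in $L$. A profile is \emph{strict} if $Q_L(\varphi)\geq\delta\int L\varphi^2$ for some $\delta>0$ and all $\varphi$. It is \emph{capped} if $L=\sin\sigma$ near the endpoints, where $\sigma(s)=\min\{s,D-s\}$.

A capped profile defines a smooth sphere $ds^2+L^2d\theta^2$, with $K=-L''/L$ and area $2\pi\int L$. Its diameter is $D$: the poles have distance $D$, and any two points are joined through one of the poles by a path of length at most $D$. The first eigenfunction is rotationally invariant, so $\lambda_1(-\Delta+\beta K)>\beta$ if $L$ is also strict.

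\begin{lemma}\label{lem cap}
Every strict profile is a uniform limit of strict capped profiles on the same interval.
\end{lemma}

\begin{proof}
Put $\|\varphi\|^2=\int L((\varphi')^2+\varphi^2)$. Since $L$ is comparable to $\sigma$, the Cauchy--Schwarz inequality gives $\varphi^2\leq C(1+|\ln\sigma|)\|\varphi\|^2$. Hence
\begin{equation}\label{eq small}
\int_0^D\varphi^2\leq C\|\varphi\|^2,\qquad\int_{\{\sigma<\epsilon\}}\varphi^2\leq C\sqrt\epsilon\,\|\varphi\|^2.
\end{equation}
As $L''$ is bounded, we get $Q_L(\varphi)\geq2\kappa\|\varphi\|^2-C\int L\varphi^2$. Together with strictness, this gives $Q_L(\varphi)\geq\delta'\|\varphi\|^2$ for some $\delta'>0$.

Choose a smooth concave function $N$ with $0\leq N\leq\epsilon$ and $N=\sigma$ near the endpoints. Then $Q_N(\varphi)\geq-\epsilon\int\varphi^2$. So $L+(1-L'(0))N$ is strict for small $\epsilon$, and we may assume $L'(0)=1$.

Let $\eta$ be a cutoff function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The capped profile $\tilde L=L+\eta(\sigma/\epsilon)(\sin\sigma-L)$ differs from $L$ only on $\{\sigma<\epsilon\}$. There $|\tilde L-L|\leq C\epsilon L$ and $|\tilde L''-L''|\leq C$. By \eqref{eq small}, $\tilde L$ is strict for small $\epsilon$.
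\end{proof}

\begin{theorem}\label{thm eigen}
Let $\beta>0$.
\begin{enumerate}
\item If a closed connected surface $\Sigma$ satisfies $\lambda_1(-\Delta+\beta K)\geq\beta$ and has area $4\pi b$, then $b\leq1$ and $\Diam(\Sigma)\leq\Phi(b)$. Equality holds in the last inequality only for the unit sphere.
\item The function $\Phi$ is a decreasing homeomorphism from $(b_\kappa,1]$ onto $[\pi,\Phi_\kappa)$. For $b_\kappa<b<1$, the infimum defining $\Phi(b)$ is attained.
\item If $0<b<1$ and $\pi<D<\Phi(b)$, then some strict capped profile defines a sphere of area $4\pi b$ and diameter $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta>\frac14$, the number $\Phi_\kappa$ is the diameter bound of \cite[Section 2]{HXZ} with $\lambda=\beta$. For $\beta\leq\frac14$, the theorem says that the surfaces of area $A$ have bounded diameter exactly when $A>4\pi\frac{1-4\beta}{1-2\beta}$.
\end{remark}

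\begin{proof}
\textbf{Step (1)}. From $Q(1)\geq0$ we get $4\pi b\leq2\pi\chi(\Sigma)$. So $b\leq1$, and $\Sigma$ is a sphere or a projective plane. If $b=1$, the constants minimize $Q$, hence $K\equiv1$ and $\Sigma$ is the unit sphere.

Let $\Sigma$ be a sphere with $b<1$ and diameter $D=d(p,q)$. We claim that
\begin{equation}\label{eq claim}
D<2T(a,b)\qquad\text{whenever $(a,b)$ is admissible.}
\end{equation}
Suppose instead that $t_0:=\frac D2-T(a,b)\geq0$, and put $h(t)=h_a(\max\{t-t_0,0\})$. On an interval slightly longer than $[0,\frac D2]$, this function is positive, nonincreasing and $C^{1,1}$. It satisfies
\[
\mathcal E[h]\geq1,\qquad h'(0)=0,\qquad h(D/2)=b,\qquad h'(D/2)<0.
\]

Approximate $d(p,\cdot)$ uniformly by a smooth function, and take a regular level set on which $|d(p,\cdot)-\frac D2|<\frac1j$. One of its components, $\Gamma_j$, separates $p$ from $q$. For this curve $r_\pm\geq\frac D2-\frac1j$. Every path between the two sides crosses $\Gamma_j$, so $r_++r_-\leq D$. Hence $r_\pm\to\frac D2$, and Lemma \ref{lem test} gives, for $f_j=\sqrt{h(d(\cdot,\Gamma_j))}$,
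\[
\limsup_{j\to\infty}Q(f_j)\leq4\pi b-\Area(\Sigma)=0.
\]

A subsequence of $\Gamma_j$ has a Hausdorff limit $\Gamma_\infty$. The $f_j$ are uniformly Lipschitz, so they converge uniformly and weakly in $H^1$ to $f=\sqrt{h(d(\cdot,\Gamma_\infty))}$. Thus $Q(f)\leq0$. By \eqref{eq Q}, $f$ is a first eigenfunction, and in particular it is smooth.

Since $d(\cdot,\Gamma_\infty)\leq\frac D2=d(p,\Gamma_\infty)$, the function $f$ has a minimum at $p$. But along a shortest geodesic from $p$ to $\Gamma_\infty$ it equals $\sqrt{h(\frac D2-s)}$, whose derivative at $s=0$ is positive. This contradiction proves \eqref{eq claim}.

\textbf{Step (2)}. We construct the extremal profiles. Fix $a>1$, and write $h=h_a$, $F=\sqrt h$ and $\ell=\ell(a)$. Define
\[
L=c\,h^{-2\kappa}\,\partial_ah_a\quad\text{on }[-\ell,\ell],
\]
where $c>0$ is chosen so that $L'(\ell)=-1$. By Lemma \ref{lem zero}, $L$ is a profile up to a translation of the interval. The equation $\mathcal Lz=0$ reads $(L'+2\kappa\xi L)'+(1+\kappa\xi^2)L=0$, which is the same as
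\[
4\kappa(LF')'+(L''+L)F=0.
\]
Integration by parts then gives
\[
Q_L(\varphi)=4\kappa\int LF^2\big((\varphi/F)'\big)^2\geq0,
\]
and
\[
\int L=\int L\,\mathcal E[h]=-Q_L(F)+\big[Lh'-L'h\big]_{-\ell}^{\ell}=2B(a).
\]
Since $F$ is not constant, $0<Q_L(1)=2-2B(a)$. So $(a,B(a))$ is admissible, and $T(a,B(a))=\ell(a)$.

For $\tau\in(0,1)$ and $c'\in(0,1]$, the profile $c'\tau L(\cdot/\tau)$ is strict. It has length $2\tau\ell(a)$ and integral $2c'\tau^2B(a)$. Given $0<b<\tau^2B(a)$, choose two values of $c'$ for which this integral lies on opposite sides of $2b$. Apply Lemma \ref{lem cap} to both profiles, and take a convex combination. We obtain:
\begin{equation}\label{eq realize}
\begin{gathered}
\text{if $a>1$, $0<\tau<1$ and $0<b<\tau^2B(a)$, then some strict capped}\\
\text{profile gives area $4\pi b$ and diameter $2\tau\ell(a)$.}
\end{gathered}
\end{equation}

Let $(a',B(a))$ be admissible. Apply \eqref{eq claim} with $a'$ to these spheres, and let $\tau\to1$ and $b\to B(a)$. This gives $\ell(a)\leq T(a',B(a))$. Therefore
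\begin{equation}\label{eq param}
\Phi(B(a))=2T(a,B(a))=2\ell(a).
\end{equation}

\textbf{Step (3)}. We show that $B$ maps $(1,\infty)$ onto $(b_\kappa,1)$. Suppose that it omits some $b\in(b_\kappa,1)$. By continuity $B>b$ everywhere. So $\ell(a)<T(a,b)<P(a)$ whenever $(a,b)$ is admissible. Differentiating $h_a(T(a,b))=b$, we find
\[
\partial_aT(a,b)=-\frac{z(T)}{h_a'(T)}<0.
\]
The first part of Lemma \ref{lem large a} now gives $\Phi(b)\geq\Phi_\kappa$, which contradicts its second part.

By \eqref{eq param}, the infimum is therefore attained for every $b\in(b_\kappa,1)$. Increasing $b$ preserves admissibility and strictly decreases $T(a,b)$, so $\Phi$ is strictly decreasing on $(b_\kappa,1)$. Its image is the interval $2\ell((1,\infty))$, so it is continuous. Letting $a\to1$ in \eqref{eq param} gives $\Phi(1^-)=\pi$. If $B(a)\to b_\kappa$ then $a\to\infty$, so $\Phi(b_\kappa^+)=\Phi_\kappa$ by Lemma \ref{lem large a}. This proves (2).

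\textbf{Step (4)}. For spheres, (1) follows from \eqref{eq claim} and the attainment of the infimum. If $\Sigma$ is a projective plane, its positive first eigenfunction lifts to the double cover. The cover thus satisfies \eqref{eq Q}, and $\Diam(\Sigma)\leq\Phi(2b)$. This implies $\Diam(\Sigma)<\Phi(b)$.

For (3), use (2) to find $b'>b$ with $\Phi(b')=D$. Choose $a$ with $B(a)$ slightly less than $b'$. Then $\tau=D/(2\ell(a))$ is slightly less than $1$, and $b<\tau^2B(a)$. Now apply \eqref{eq realize}.
\end{proof}

\begin{cor}\label{cor Phi}
Let $\beta=1$ and $c_1=\frac{9\sqrt3}{64I^3}$. Then $\Phi(b)<\frac{2\pi}{\sqrt3}-c_1b^3$ on $(0,1]$, and $\Phi(b)=\frac{2\pi}{\sqrt3}-(c_1+o(1))b^3$ as $b\to0$.
\end{cor}

\begin{proof}
Here $\omega=\frac{\sqrt3}2$, $m=\frac13$, $I_\delta<I$ and $I>1$. The case $b=1$ follows from $c_1<\frac14$. For $b<1$ take $\delta=\frac{27b^3}{256I^3}$ and $a=\frac I{3\delta}>1$. The right side of \eqref{eq h upper} is at most $a(4\delta)^{4/3}=b$. Hence $\Phi(b)<\frac2\omega(\frac\pi2-\delta)$, which is the stated inequality.

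Now let $b=B(a)\to0$, and define $\delta$ by $\omega\ell(a)=\frac\pi2-\delta$. Then $a\to\infty$, $\delta\to0^+$, and $y\to\cos$ on $[0,\frac\pi2)$. By \eqref{eq y}, Fatou's lemma and the AM--GM inequality,
\[
\Big(\frac ba\Big)^{3/4}=y\Big(\frac\pi2-\delta\Big)\geq(1-o(1))\Big(\delta+\frac Ia\Big)\geq(4-o(1))\,\delta^{1/4}\Big(\frac I{3a}\Big)^{3/4}.
\]
So $\delta\leq(1+o(1))\frac{27b^3}{256I^3}$, and \eqref{eq param} finishes the proof.
\end{proof}

\section{The area and the diameter of stable minimal surfaces}\label{sec stable}

Let $\Sigma$ be a two-sided minimal surface in $(M^3,g)$, with unit normal $\nu$ and second fundamental form $\mathrm{II}$. The Gauss equation gives $Rc(\nu,\nu)+|\mathrm{II}|^2=\frac12R-K+\frac12|\mathrm{II}|^2$. If $R\geq1$, the second variation of area therefore satisfies
\begin{equation}\label{eq second}
\mathcal I(f):=\int_\Sigma|\nabla f|^2-\big(Rc(\nu,\nu)+|\mathrm{II}|^2\big)f^2\leq\int_\Sigma|\nabla f|^2+\Big(K-\frac12\Big)f^2.
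\end{equation}

For the examples we use warped products, as in \cite{FS,HXZ}. If $u>0$ on a closed surface $(\Sigma,g_\Sigma)$, then the slices of $(\Sigma\times S^1,g_\Sigma+u^2d\phi^2)$ are totally geodesic, and
\begin{equation}\label{eq warped}
R=2K-2\frac{\Delta u}u,\qquad Rc(\nu,\nu)=-\frac{\Delta u}u.
\end{equation}
The slices are stable, because $\mathcal I(f)=\int u^2|\nabla(f/u)|^2$.

\begin{proof}[Proof of Theorem \ref{thm main} and Corollary \ref{cor cubic}]
\textbf{Step (1)}. Take $\beta=1$. With $h=x^2$ and $a=\alpha^2$ we have
\[
G_a(h)=\tfrac43\,x(\alpha-x)(\alpha^2+\alpha x+x^2-3).
\]
So \eqref{eq D} says that $\mathcal D(A)=\sqrt2\,\Phi(\frac A{8\pi})$. The stated properties of $\mathcal D$ follow from Theorem \ref{thm eigen}(2).

The surface $\Sigma$ is compact by \cite{SY,HXZ}. By \eqref{eq second}, the metric $\frac12g_\Sigma$ satisfies $\lambda_1(-\Delta+K)\geq1$. Theorem \ref{thm eigen}(1) gives \eqref{eq main} and its equality case.

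\textbf{Step (2)}. Let $\sqrt2\pi<D<\mathcal D(A)$. After scaling, Theorem \ref{thm eigen}(3) gives a sphere of area $A$ and diameter $D$ with $\lambda_1(-\Delta+K)>\frac12$. Let $u>0$ be a first eigenfunction. By \eqref{eq warped}, the warped product has $R=2\lambda_1>1$, and its slices are the required surfaces.

Corollary \ref{cor cubic} now follows from Theorem \ref{thm main} and Corollary \ref{cor Phi}.
\end{proof}

\section{The diameter of minimal surfaces with finite index}\label{sec index}

\begin{proof}[Proof of Theorem \ref{thm index}]
\textbf{Step (1)}. We recall the weighted geodesic argument of \cite{SY}, keeping the remainder term as in \cite{HXZ}. Let $U\subsetneq\Sigma$ be open and stable, that is, $\mathcal I\geq0$ on $C_c^\infty(U)$. By \eqref{eq second} and \cite[Theorem 1]{FS}, there is $u=e^w$ on $U$ with $\Delta u=(K-\frac12)u$. (Apply that theorem to each component, after a conformal change that makes it complete.)

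The metric $u^2g_\Sigma$ has curvature $u^{-2}(\frac12+|\nabla w|^2)$. Take a minimizing geodesic of this metric, parametrized by $g_\Sigma$-arclength $s\in[0,l]$. Its second variation, with the test function $u^{1/2}\psi$ and $\psi=\sin\frac{\pi s}l$, gives
\[
\int_0^l\Big(\psi'+\frac12w'\psi\Big)^2-\Big(\frac12+(w')^2\Big)\psi^2\geq0.
\]
Completing the square, we get
\begin{equation}\label{eq geodesic}
\frac1{12}\int_0^l(3w'\psi-2\psi')^2\leq\frac l4\Big(\frac{D_*^2}{l^2}-1\Big).
\end{equation}
In particular $l\leq D_*$.

Suppose that $d(p,q)\geq(k+1)D_*$, and write $d_p=d(p,\cdot)$. A band $\{r_1<d_p<r_2\}$ with $0<r_1$, $r_2\leq d(p,q)$ and $r_2-r_1>D_*$ is unstable. Otherwise a $u^2g_\Sigma$-shortest curve across a slightly thinner closed band would contradict \eqref{eq geodesic}.

The ball $\{d_p<D_*\}$ is also unstable. Otherwise apply \eqref{eq geodesic} to a $u^2g_\Sigma$-shortest curve from $p$ to $\{d_p=r\}$, and let $r\to D_*$. The right side tends to $0$. The left side stays bounded away from $0$, because $\nabla w$ is bounded near $p$, $\psi(0)=0$ and $\psi'(0)\geq\pi/D_*$.

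Hence $\{d_p<r\}$ is unstable for some $r<D_*$. Outside this ball there are $k$ disjoint bands of width greater than $D_*$. So the index is at least $k+1$, a contradiction. Thus $\Sigma$ is compact and $\Diam(\Sigma)<(k+1)D_*$.

\textbf{Step (2)}. Optimality for $k=0$ is contained in Theorem \ref{thm main}, so let $k\geq1$. Fix $D\in(\sqrt2\pi,D_*)$. By Theorem \ref{thm eigen}(3) and scaling, there is a sphere of revolution $\Sigma_0$ whose poles have distance $D$, with $\lambda_1(-\Delta+K)>\frac12$ and $K=\frac12$ near the poles.

Let $0\leq\eta\leq1$ be a rotationally invariant cutoff function equal to $1$ near the poles. If its support is small enough, the first eigenvalue of
\[
-\Delta+K-\tfrac32\eta-\tau(1-\eta)
\]
is positive for $\tau=\frac12$. It is negative for large $\tau$, so it vanishes for some $\tau>\frac12$. Let $u>0$ be the corresponding eigenfunction, which is rotationally invariant. The warped product $M_0=\Sigma_0\times S^1$ has $R=3\eta+2\tau(1-\eta)\geq1$.

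Near a pole we have $\Delta u=-u$, so $u$ is a multiple of $\cos(s/\sqrt2)$, where $s$ is the distance to the pole. Hence $M_0$ is locally isometric to $\mathbb S^3(\sqrt2)$ there. For small $\rho_0$, each pole of the slice $\Sigma_0$ is thus the center of a ball
\[
\frac{d\rho^2}{1-\rho^2/2}+\rho^2g_{\mathbb S^2},\qquad\rho<2\rho_0.
\]
In this ball $\Sigma_0$ is an equatorial disc, on which $u$ is a multiple of $\sqrt{1-\rho^2/2}$.

\textbf{Step (3)}. We form a connected sum in the spirit of \cite{GL80}, using Schwarzschild--de Sitter necks to control the index. Choose a smooth nondecreasing function $S$ with $S=1$ on $[0,\rho_0/2]$ and $S=3$ on $[\rho_0,\infty)$. Replace the metric on the ball by
\[
\frac{d\rho^2}{V}+\rho^2g_{\mathbb S^2},\qquad V(\rho)=1-\frac{\rho^2}2-\frac1{2\rho}\int_\rho^\infty(3-S(r))r^2\,dr.
\]
The metric is unchanged for $\rho\geq\rho_0$, and its scalar curvature is $2\rho^{-2}\big(\rho(1-V)\big)_\rho=S\geq1$.

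For $\rho\leq\rho_0/2$ we have $V=1-\frac{\rho^2}6-\frac\mu\rho$, where $0<\mu\leq\rho_0^3/3$. So for small $\rho_0$, the function $V$ has a simple zero $\rho_*<\rho_0/2$ and is positive on $(\rho_*,2\rho_0)$. We keep the region $\rho\geq\rho_*$. As a function of the arclength $s$ from its boundary, $\rho$ solves $\rho''=\frac12V_\rho$ with $\rho'(0)=0$. So it extends to a smooth even function, and two such regions glue smoothly along $\{\rho=\rho_*\}$.

Join $k+1$ copies of $M_0$ in a chain by $k$ such necks, matching the equators. We get a closed manifold with $R\geq1$. The copies of $\Sigma_0$ combine into an embedded totally geodesic sphere of revolution $\Sigma=(S^2,ds^2+L^2d\theta^2)$, with
\begin{equation}\label{eq long}
\Diam(\Sigma)\geq(k+1)(D-4\rho_0).
\end{equation}

\textbf{Step (4)}. The Jacobi operator of $\Sigma$ is $J=\Delta+q$, where $q=Rc(\nu,\nu)$ depends only on $s$. Outside the necks $Ju=0$. On each half of a neck we have $L=\rho$, $\rho'=\sqrt V$ and $q=-\frac{\rho''}\rho+\frac{1-(\rho')^2}{\rho^2}$. Therefore
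\begin{equation}\label{eq Jacobi}
J\sqrt V=\sqrt V\Big(\frac{V_{\rho\rho}}2+\frac{1-V}{\rho^2}\Big)=-\frac{\rho\sqrt V}4S_\rho\leq0,\qquad J\rho=\frac1\rho.
\end{equation}

On each component of the complement of the $k$ circles $\{\rho=\rho_*\}$, extend $u$ into the necks by multiples of $\sqrt V$. This gives a smooth positive function with $Ju\leq0$. So $\mathcal I(f)\geq0$ whenever $f$ vanishes on these circles.

Next let $W(s)>0$ be continuous, equal to a multiple of $\rho$ on each neck $\{\rho\leq\rho_0\}$, and to a multiple of $u$ on each remaining piece. The multiples can be matched one after another along the chain. By \eqref{eq Jacobi}, $JW\leq L^{-2}W$ on each piece. At a junction, $\rho$ increases and $u$ decreases in the direction away from the neck, so $W'$ jumps down. Integration by parts gives, for every smooth $\varphi(s)$ vanishing at the two poles,
\[
0\leq\int L\Big(\varphi'-\frac{W'}W\varphi\Big)^2ds\leq\int L\Big((\varphi')^2+(L^{-2}-q)\varphi^2\Big)ds.
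\]
Hence $\mathcal I\geq0$ on all nonconstant Fourier modes in $\theta$.

It follows that $\mathcal I(f)\geq0$ whenever $f$ has mean zero on each of the $k$ circles. So the index of $\Sigma$ is at most $k$. Let $D\to D_*$ and $\rho_0\to0$ in \eqref{eq long}. The diameter tends to $(k+1)D_*$, and once it exceeds $kD_*$ the index equals $k$ by Step (1).
\end{proof}

\section{The diameter of one-sided stable minimal surfaces}\label{sec one-sided}

We build a mean convex flat domain with an isometric involution that acts freely on the boundary, such that $-\Delta+K$ is positive on the odd functions of the boundary. Then we identify each boundary point with its image. The use of the Gauss map in Step (1) is classical, see \cite{MR}.

\begin{proof}[Proof of Theorem \ref{thm one-sided}]
\textbf{Step (1)}. For $0<\vartheta<\frac\pi4$, consider Scherk's singly periodic minimal surface (see \cite{Kar})
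\[
\cos^2\vartheta\,\cosh\frac x{\cos\vartheta}-\sin^2\vartheta\,\cosh\frac z{\sin\vartheta}=\cos y.
\]
Let $E$ be its part in $\{x\geq0,\ z\geq0,\ 0\leq y\leq\pi\}$. The Gauss map has degree one on a period. It sends $E$ conformally onto an octant of $\mathbb S^2$ minus a boundary point, and pulls the area form back to $|K|\,dA$. The curves $\{x=0\}$ and $\{z=0\}$ go to two sides of the octant. The curve $\{y=0\}$ goes to the third side, less an arc of length $\vartheta$ at one end.

The first eigenvalue of the octant, with the Dirichlet condition on one side and the Neumann condition on the others, is $2$. If an end arc of length $\vartheta$ is removed from the Dirichlet side, the eigenvalue tends to $2$ as $\vartheta\to0$, by weak compactness in $H^1$. Fix $\vartheta$ so that it is greater than $1$. Then
\begin{equation}\label{eq Scherk}
\int|\nabla f|^2+Kf^2>0
\end{equation}
for every $f\not\equiv0$ on $E$ of finite Dirichlet energy that vanishes on one of $\{x=0\}$, $\{y=0\}$, $\{z=0\}$.

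\textbf{Step (2)}. We close up the end of $E$. For large $x$, it is a graph $z=x\tan\vartheta+c+e(x,y)$, where $e$ and its derivatives are $O(e^{-x})$. Let $\psi$ be smooth and zero on $(-\infty,0]$, with $\psi''$ positive and nondecreasing on $(0,\infty)$. Let $\eta$ be a cutoff function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $X$, replace the end $\{x\geq X\}$ by the graph
\[
z=x\tan\vartheta+c+\eta(x-X)e(x,y)+\psi(x-X),\qquad X\leq x\leq X+3.
\]

Its mean curvature has the sign of $(1+z_y^2)z_{xx}-2z_xz_yz_{xy}+(1+z_x^2)z_{yy}$. For $x\leq X+1$ this is at least $\psi''-Ce^{-X}\psi'$, which is nonnegative because $\psi'\leq\psi''$ on $[0,1]$. For $x\geq X+1$ it is at least $\psi''(1)-Ce^{-X}>0$.

For $x\geq X+2$ the graph is a cylinder over a convex curve in the $(x,z)$-plane. Continue this curve convexly, turning upward and back, so that it ends with a horizontal segment at $x=0$. Call the resulting compact surface $E_X$, and let $E_X'$ be its part before the continuation. Then $|K|\leq Ce^{-x}$ on $E'_X$, with $C$ independent of $X$, and $K=0$ elsewhere.

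We claim that \eqref{eq Scherk} also holds on $E_X$ for large $X$. Otherwise there are counterexamples $f_X$ with $X\to\infty$. They cannot vanish identically on $E'_X$, so we normalize them by $\int_{E'_X}e^{-x}f_X^2=1$. Their Dirichlet energies are then bounded, and so $\int_0^\pi f_X(x,y)^2dy\leq C(1+x)$ on the graphical part. Hence the tails of $\int e^{-x}f_X^2$ and $\int Kf_X^2$ are uniformly small. A local weak limit is nonzero and contradicts \eqref{eq Scherk} on $E$. We fix such an $X$.

Reflect $E_X$ in the coordinate planes and translate by $2\pi\mathbb Z$ in $y$. We get the smooth boundary of a periodic domain $N\subset\mathbb R^3$, with mean curvature $H\geq0$ and $H\not\equiv0$. The domain consists of an upper and a lower solid cylinder, joined by one neck around each point $(0,2\pi j,0)$.

Let $Z=\partial N\cap\{|y|\leq\pi,\ z\geq0\}$. There is $\delta>0$ such that
\begin{equation}\label{eq cell}
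\int_Z|\nabla f|^2+Kf^2\geq2\delta\int_Zf^2\qquad\text{if }f(-x,-y,0)=-f(x,y,0)\text{ on }Z\cap\{z=0\}.
\end{equation}
Indeed, decompose $f$ by its parities in $x$ and $y$. The parts are orthogonal for both sides of \eqref{eq cell}. The part that is even in both variables vanishes on $\{z=0\}$, and each other part vanishes on $\{x=0\}$ or on $\{y=0\}$. Now use the claim and the compactness of $E_X$.

\textbf{Step (3)}. Let $N_1=N/2\pi\mathbb Z$, with the flat metric $g_0$. The isometry $\iota(x,y,z)=(-x,-y,-z)$ acts freely on $\partial N_1$, since neither $(0,0,0)$ nor $(0,\pi,0)$ lies on $\partial N$.

Solve $-\Delta v=1$ in $N_1$ with outward normal derivative $-c'H$, where $c'=\mathrm{Vol}(N_1)/\int_{\partial N_1}H$. The solution of mean zero is $\iota$-invariant. For small $\epsilon>0$, the metric $(1+\epsilon v)^4g_0$ has scalar curvature $8\epsilon(1+\epsilon v)^{-5}>0$ and boundary mean curvature
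\[
(1+\epsilon v)^{-3}(1+\epsilon v-4c'\epsilon)H\geq0.
\]
Its boundary metric $\gamma$ is $\iota$-invariant, and satisfies \eqref{eq cell} with $\delta$ in place of $2\delta$. From now on $K$ denotes the curvature of $\gamma$.

We use a theorem of B\"ar--Hanke \cite[Theorem 3.7]{BH}: if a compact manifold has a metric with $R>0$, $H\geq0$ and boundary metric $\gamma$, then for every large $\Lambda$ it has a metric with $R>0$ that equals $dt^2+(1-\Lambda t^2)\gamma$ in a collar of the boundary.

We lower the scalar curvature of this metric along the boundary. Take $\Lambda$ so large that $k_0:=\frac18(2K+4\Lambda-\delta)>0$. Choose $\zeta\in C^\infty([0,\infty))$ with $\zeta=t^2$ near $0$, $\zeta=0$ on $[1,\infty)$ and $\zeta''\leq2$. For small $\epsilon'$, replace the metric on the collar by
\[
dt^2+e^{2\varphi}\gamma,\qquad\varphi=\tfrac12\ln(1-\Lambda t^2)+k_0\,\epsilon'^2\zeta(t/\epsilon').
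\]
Nothing changes for $t\geq\epsilon'$. For $t\leq\epsilon'$,
\[
R=e^{-2\varphi}(2K-2\Delta_\gamma\varphi)-4\varphi_{tt}-6\varphi_t^2=2K+4\Lambda-4k_0\zeta''(t/\epsilon')+O(\epsilon')\geq\delta-O(\epsilon').
\]
So $R>0$ everywhere. At $t=0$ we have exactly $R=\delta$.

Near $t=0$, the function $\varphi$ is even in $t$ and $\iota$-invariant. Identifying each $p\in\partial N_1$ with $\iota(p)$ therefore gives a smooth closed manifold $M_1$ with $R>0$. It contains the one-sided totally geodesic surface $\Sigma_1=\partial N_1/\iota$, along which $Rc(\nu,\nu)=\frac\delta2-K$.

\textbf{Step (4)}. Take copies $C_j$ of $N\cap\{|y|\leq\pi\}$, indexed by $j\in\mathbb Z/n\mathbb Z$, or by $j\in\mathbb Z$ if $n=\infty$. Each face $\{y=\pm\pi\}$ consists of an upper and a lower disc. Glue the copies by
\[
(x,\pi,z)_j\sim(x,-\pi,z)_{j+1}\ \text{ if }z>0,\qquad(x,-\pi,z)_j\sim(x,\pi,z)_{j+1}\ \text{ if }z<0.
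\]
The result $N_n$ is an $n$-fold cover of $N_1$ with connected boundary. The action of $\iota$ on the individual copies $C_j$ respects the gluing. Identifying boundary points as before, we get a Riemannian cover $M_n$ of $M_1$. It contains the connected one-sided totally geodesic surface $\Sigma_n=\partial N_n/\iota$.

Normal fields on $\Sigma_n$ correspond to $\iota$-odd functions $f$ on $\partial N_n$. The restriction of such a function to the copy $Z_j\subset C_j$ of $Z$ satisfies the boundary condition in \eqref{eq cell}. So the second variation of area is
\[
\sum_j\int_{Z_j}|\nabla f|^2+\Big(K-\frac\delta2\Big)f^2\geq\frac\delta2\sum_j\int_{Z_j}f^2,
\]
and $\Sigma_n$ is stable.

Finally, scale $M_1$ so that $R\geq1$. The surfaces $\Sigma_n$ are connected $n$-fold covers of the fixed closed surface $\Sigma_1$. Hence $\Diam(\Sigma_n)\to\infty$, and $\Sigma_\infty$ is complete and noncompact.
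\end{proof}

\end{document}
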